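\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newcommand{\LL}{\mathscr{L}}

\title[The discrete second moment in the hybrid model]{A short proof of the discrete second moment \\ in the hybrid Euler-Hadamard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bui, Gonek and Milinovich found, on the Riemann Hypothesis, the mean square of $\zeta'(\rho)/P_X(\rho)$ over the zeros of the Riemann zeta-function, where $P_X(s)$ is a truncated Euler product. Their proof rests on the method of Conrey, Ghosh and Gonek, and hence on stationary phase, Dirichlet $L$-functions and the large sieve. We give a short proof that uses none of these. By the classical approximate functional equation and the triangle inequality, it is enough to find the mean square of a Dirichlet polynomial over the zeros, and to this only diagonal terms contribute. The same mean value formula gives their theorem on the moments of $P_X(\rho)$.
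\end{abstract}
\maketitle

\section{Introduction}

Let $\rho=\beta+i\gamma$ run through the non-trivial zeros of the Riemann zeta-function $\zeta(s)$, repeated according to multiplicity, and put $\LL=\log\frac{T}{2\pi}$. The number of zeros with $0<\gamma\leq T$ is
\begin{equation}\label{RvM}
N(T)=\frac{T}{2\pi}(\LL-1)+O(\log T).
\end{equation}
This note concerns a model for the averages
\[
J_k(T)=\frac{1}{N(T)}\sum_{0<\gamma\leq T}|\zeta'(\rho)|^{2k}.
\]
The Riemann Hypothesis (RH) implies that $J_1(T)\sim\LL^3/12$, as was shown by Gonek~\cite{G84}. For other values of $k$, random matrix theory suggests the following \cite{HKO}.

\begin{conjecture}\label{HKOconj}\textbf{\textup{(Hughes, Keating and O'Connell)}}
If $k>-3/2$ is fixed, then
\[
J_k(T)\sim a_k\frac{G^2(k+2)}{G(2k+3)}\LL^{k(k+2)},\qquad
a_k=\prod_p\Big(1-\frac1p\Big)^{k^2}\sum_{j\geq0}\frac{d_k(p^j)^2}{p^j}.
\]
Here $G$ is the Barnes function and $d_k(n)$ is the $n$-th Dirichlet coefficient of $\zeta(s)^k$.
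\end{conjecture}

Bui, Gonek and Milinovich~\cite{BGM} accounted for the two factors in this constant by means of the hybrid Euler-Hadamard product of Gonek, Hughes and Keating~\cite{GHK}. Their main theorem, which confirms the model when $k=1$, evaluates the mean square of $\zeta'(\rho)$ divided by a short Euler product.

Their proof uses the functional equation and stationary phase to pass to sums twisted by additive characters. These are treated by appeal to Conrey, Ghosh and Gonek~\cite{CGG} and Bui and Heath-Brown~\cite{BHB}, whose work requires Dirichlet $L$-functions, a combinatorial identity of Vaughan's type and the large sieve. A shifted form of the twisted second moment of Balasubramanian, Conrey and Heath-Brown~\cite{BCH} is needed as well. The later general formulae of Heap, Li and Zhao~\cite{HLZ} for the twisted second moment over the zeros, and of Benli, Elma and Ng~\cite{BEN} for the twisted first moment, are also proved by the methods of \cite{CGG,BHB}.

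We show that these tools can be dispensed with. We take the approximate functional equation with one sum of length $T^{1-o(1)}$ and the other of length $T^{o(1)}$. The Euler product is so short that the first sum, after multiplication by its reciprocal, is still within reach of a diagonal mean value formula. The same formula shows that the second sum is negligible in mean square. The cross term, which is where the oscillating factor of the functional equation appears, therefore never has to be evaluated.

In the absence of a twist this strategy is due to Gonek~\cite{G93}, who combined his uniform version of Landau's formula with an unbalanced approximate functional equation to find the mean square of $\zeta(s)$ at shifted zeros. Durkan, Hughes and Pearce-Crump~\cite{DHP} have recently treated the first moment of $\zeta'(\rho)$ through the approximate functional equation, evaluating both sums. Our contribution is to show that the strategy survives the twist in the whole range considered in \cite{BGM}, and that the arithmetic then reduces to the quadratic form of Selberg's sieve.

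\section{The truncated Euler product and the main results}

For $X\geq2$ let
\[
P_X(s)=\exp\bigg(\sum_{2\leq n\leq X}\frac{\Lambda(n)}{n^s\log n}\bigg),
\]
where $\Lambda$ is the von Mangoldt function. The hybrid formula of \cite{GHK} approximates $\zeta(s)$ by $P_X(s)Z_X(s)$, where $Z_X(s)$ is in essence a product over the zeros near $s$. At a zero, then, $\zeta'(\rho)$ has the arithmetical part $P_X(\rho)$, and $\zeta'(\rho)P_X(\rho)^{-1}$ is the part to be modelled by random matrices. We shall not need the hybrid formula itself.

Throughout, $T$ is sufficiently large, $\gamma_0$ is Euler's constant, and
\begin{equation}\label{range}
2\leq X\leq\frac{\LL^2}{(\log\LL)^8}.
\end{equation}
Implied constants are absolute unless a dependence is indicated.

\begin{theorem}\label{thmP}
Suppose that RH holds, and fix $k\in\mathbb{R}$. Uniformly in the range \eqref{range},
\[
\frac{1}{N(T)}\sum_{0<\gamma\leq T}|P_X(\rho)|^{2k}
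=a_k(e^{\gamma_0}\log X)^{k^2}\bigg(1+O_k\Big(\frac1{\log X}\Big)\bigg).
\]
\end{theorem}

The main theorem is the following.

\begin{theorem}\label{thmZ}
Suppose that RH holds. Uniformly in the range \eqref{range},
\[
\frac{1}{N(T)}\sum_{0<\gamma\leq T}\big|\zeta'(\rho)P_X(\rho)^{-1}\big|^{2}
=\frac{1}{12}\frac{\LL^3}{e^{\gamma_0}\log X}\bigg(1+O\Big(\frac1{\log X}\Big)\bigg).
\]
\end{theorem}

These statements contain Theorems 2.2 and 2.3 of \cite{BGM}, in which $X,T\to\infty$ with $X\ll(\log T)^{2-\varepsilon}$. The small gain in the range of $X$ is incidental. For the continuous analogues, longer ranges have been obtained by Heap~\cite{Heap}.

Section 3 lists the classical facts that we quote and proves four lemmas. Theorem~\ref{thmP} is deduced in Section 4, and Theorem~\ref{thmZ}, independently of it, in Section 5.

\section{Lemmas}

Write $s=\sigma+it$ and $\zeta(s)=\chi(s)\zeta(1-s)$. Besides \eqref{RvM}, we quote only the following textbook results.

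\smallskip
\noindent(i) \emph{Stirling's formula.} We have $|\chi(\frac12+it)|=1$ and, for $-1\leq\sigma\leq2$ and $t\geq1$,
\begin{equation}\label{chi}
\chi(s)\ll t^{1/2-\sigma},\qquad\frac{\chi'}{\chi}(s)=-\log\frac{t}{2\pi}+O\Big(\frac1t\Big).
\end{equation}

\noindent(ii) \emph{Good ordinates} \cite[Chapter 17]{Dav}. For each $U\geq2$ there is a $t\in[U,U+1]$ such that $\frac{\zeta'}{\zeta}(\sigma+it)\ll(\log U)^2$ for $-1\leq\sigma\leq2$.

\smallskip
\noindent(iii) \emph{The approximate functional equation of Hardy and Littlewood} \cite[(4.12.4) and Theorem 4.15]{Tit}. If $\frac14\leq\sigma\leq\frac34$, $x,y\geq\frac12$ and $2\pi xy=t$, then
\begin{equation}\label{afe}
\zeta(s)=\sum_{n\leq x}\frac1{n^s}+\chi(s)\sum_{n\leq y}\frac1{n^{1-s}}+O\big(x^{-\sigma}+t^{1/2-\sigma}y^{\sigma-1}\big).
\end{equation}

\noindent(iv) \emph{The estimates of Chebyshev and Mertens.} For $u\geq2$ we have $\pi(u)\ll u/\log u$,
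\[
\sum_{q\leq u}\frac{\Lambda(q)}{q}=\log u+O(1),\qquad
\prod_{p\leq u}\Big(1-\frac1p\Big)^{-1}=e^{\gamma_0}\log u+O(1).
\]

By partial summation, any compactly supported function $f$ on $\mathbb{R}$ of total variation $O(1)$ satisfies
\begin{equation}\label{partial}
\sum_{l\geq1}\frac{f(\log l)}{l}=\int_0^\infty f+O(1),\qquad
\sum_{q\geq1}\frac{\Lambda(q)f(\log q)}{q}=\int_0^\infty f+O(1).
\end{equation}
Also, if $S(X)$ is the set of positive integers with no prime factor exceeding $X$, then for each $r\in\mathbb{N}$,
\begin{equation}\label{smooth}
\begin{split}
\sum_{n\in S(X)}\frac{d_r(n)\log 2n}{n}
&=\prod_{p\leq X}\Big(1-\frac1p\Big)^{-r}\bigg(\log2+r\sum_{p\leq X}\frac{\log p}{p-1}\bigg)\\
&\ll_r(\log X)^{r+1}.
\end{split}
\end{equation}

Our first lemma is a known mean value formula. A sharper version is Theorem 3.1 of Bui, Florea and Milinovich~\cite{BFM}. We give a direct proof by the residue theorem, in the manner of Milinovich and Ng~\cite{MN}.

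\begin{lemma}\label{mean}
Suppose that RH holds. Let $Q(s)=\sum_{n\leq Y}a(n)n^{-s}$, where $1\leq Y\leq T$ and the $a(n)$ are real with $|a(n)|\leq B$. Put $a(n)=0$ for $n>Y$, and
\[
R(q)=\sum_{n\geq1}\frac{a(n)a(qn)}{qn}.
\]
Then for $2\leq U\leq T$,
\[
\sum_{0<\gamma\leq U}|Q(\rho)|^2=N(U)R(1)-\frac{U}{\pi}\sum_{q\geq1}\Lambda(q)R(q)+O(B^2Y\LL^4).
\]
\end{lemma}

\begin{proof}
We may take $B=1$. Let $b=\Lambda*a$. Then $|b(n)|\leq\log n$, so
\[
R(1)\ll\LL,\qquad\sum_q\Lambda(q)R(q)=\sum_{n\leq Y}\frac{a(n)b(n)}{n}\ll\LL^2.
\]
Put $c=1+1/\LL$ and $K(s)=Q(s)Q(1-s)$. By RH, $K(\rho)=|Q(\rho)|^2$. For $\sigma\leq c$ we have $|Q(s)|\leq Y^{c-\sigma}\zeta(c)$, and so $K(s)\ll Y\LL^2$ in the strip $1-c\leq\sigma\leq c$. By \eqref{RvM}, increasing $U$ by at most $1$ changes each side of the asserted formula by $O(Y\LL^3)$. We may therefore suppose that $U\leq T+1$ is a good ordinate in the sense of (ii).

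Integrate $\frac{\zeta'}{\zeta}(s)K(s)$ around the rectangle $1-c\leq\sigma\leq c$, $1\leq t\leq U$. The horizontal sides contribute $O(Y\LL^4)$. On the left side, the functional equation shows that the integrand at $1-c+it$ is the complex conjugate of $\big(\frac{\chi'}{\chi}-\frac{\zeta'}{\zeta}\big)(c+it)K(c+it)$. Taking real parts and using \eqref{chi}, we see that, up to $O(Y\LL^4)$, the sum over zeros equals
\begin{align*}
&\frac1{2\pi}\Re\int_1^U\Big(\log\frac t{2\pi}+2\frac{\zeta'}{\zeta}(c+it)\Big)K(c+it)\,dt\\
&\qquad=\frac1{2\pi}\Re\sum_{m\geq1}\sum_{n\leq Y}\frac{a(n)}{m^cn^{1-c}}
\int_1^U\Big(a(m)\log\frac t{2\pi}-2b(m)\Big)\Big(\frac nm\Big)^{it}dt.
\end{align*}
By \eqref{RvM}, the terms $m=n$ give the two main terms with an error $O(\LL^2)$. If $m\neq n$, integration by parts shows that the last integral is
\[
\ll\frac{\LL+\log m}{|\log(n/m)|}\leq(\LL+\log m)\Big(1+\frac{n}{|m-n|}\Big).
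\]
Since $n^{c-1}\ll1$, these terms contribute $\ll Y\LL\sum_m(\LL+\log m)m^{-c}\ll Y\LL^3$.
\end{proof}

Next we truncate the Euler product by Rankin's trick, as in \cite{GHK}. For real $k$ write $P_X(s)^k=\sum_n\alpha_k(n)n^{-s}$. The function $\alpha_k$ is real, multiplicative and supported on $S(X)$, and
\begin{equation}\label{local}
\sum_{j\geq0}\alpha_k(p^j)w^j=\exp\bigg(k\sum_{j\geq1,\ p^j\leq X}\frac{w^j}{j}\bigg).
\end{equation}
Comparison with $(1-w)^{-k}$ shows that $\alpha_k(p^j)=d_k(p^j)$ for $p^j\leq X$, and that $|\alpha_k(n)|\leq\alpha_{|k|}(n)\leq d_{|k|}(n)$. From now on let
\[
M=\Big\lceil\exp\big(\LL/(\log\LL)^2\big)\Big\rceil,\qquad A_k(s)=\sum_{n\leq M}\frac{\alpha_k(n)}{n^s}.
\]
Thus $M=T^{o(1)}$, while $M$ exceeds any fixed power of $\LL$. By \eqref{range} we have $\log X\leq2\log\LL$ and $\sqrt X\leq\LL/(\log\LL)^4$.

\begin{lemma}\label{trunc}
On the line $\sigma=\frac12$ we have $e^{-2\sqrt X}\leq|P_X(s)|\leq e^{2\sqrt X}$ and
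\[
A_k(s)=P_X(s)^k\big(1+O_k(\LL^{-1})\big).
\]
\end{lemma}

\begin{proof}
The first claim follows from $\sum_{n\leq X}n^{-1/2}\leq2\sqrt X$. Let $\eta=1/(2\log\LL)$, so that $X^\eta\leq e$. Then
\[
|P_X(s)^k-A_k(s)|\leq M^{-\eta}P_X(\tfrac12-\eta)^{|k|}\leq M^{-\eta}e^{6|k|\sqrt X}.
\]
The relative error is thus at most $\exp(8|k|\sqrt X-\eta\log M)$. This is $O_k(\LL^{-1})$, because $\eta\log M\geq\frac12\LL/(\log\LL)^3$.
\end{proof}

The remaining two lemmas concern $k=-1$, and we abbreviate $\alpha=\alpha_{-1}$ and $A=A_{-1}$. At most $d_3(l)$ pairs $m,n$ have least common multiple $[m,n]=l$, so \eqref{smooth} gives
\begin{equation}\label{W}
\sum_{m,n\in S(X)}\frac{\log 2mn}{[m,n]}\ll(\log X)^4.
\end{equation}

\begin{lemma}\label{form}
We have $|\alpha(n)|\leq1$ for all $n$. Moreover, the number
\[
C=\sum_{m,n\leq M}\frac{\alpha(m)\alpha(n)}{[m,n]}
\]
satisfies $C\asymp1/\log X$ and $C=(e^{\gamma_0}\log X)^{-1}\big(1+O(1/\log X)\big)$.
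\end{lemma}

\begin{proof}
Fix $p\leq X$, and let $h_j=\sum_{0\leq i\leq j}\alpha(p^i)$, with $h_{-1}=0$. Dividing \eqref{local} by $1-w$ gives
\[
\sum_{j\geq0}h_jw^j=\exp\bigg(\sum_{j:\ p^j>X}\frac{w^j}{j}\bigg).
\]
Hence $h_0=1$, and $h_j=0$ when $1<p^j\leq X$. Comparison with $(1-w)^{-1}$ shows that $0\leq h_j\leq1$ for all $j$. In particular $|\alpha(p^j)|=|h_j-h_{j-1}|\leq1$.

By \eqref{W}, dropping the conditions $m,n\leq M$ changes $C$ by $\ll(\log X)^4/\log M\ll\LL^{-1/2}$. The completed sum is the product over $p\leq X$ of the factors
\[
\sum_{j\geq0}\frac{h_j^2-h_{j-1}^2}{p^j}=\Big(1-\frac1p\Big)\sum_{j\geq0}\frac{h_j^2}{p^j}=\Big(1-\frac1p\Big)(1+\theta_p),
\]
where $0\leq\theta_p\leq2/X$. Since $1\leq\prod_{p\leq X}(1+\theta_p)\leq\exp(2\pi(X)/X)$, the lemma follows from (iv).
\end{proof}

The last lemma will be applied to both halves of the approximate functional equation.

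\begin{lemma}\label{twist}
Suppose that RH holds, and let $1\leq z\leq T/M$. Let $F:\mathbb{R}\to[0,1]$ be monotone on $[0,\log z]$ and zero elsewhere. Then for $2\leq U<V\leq T$,
\begin{align*}
\sum_{U<\gamma\leq V}\bigg|A(\rho)\sum_{n\leq z}\frac{F(\log n)}{n^\rho}\bigg|^2
&=\big(N(V)-N(U)\big)\bigg(C\int F^2+O\big((\log X)^4\big)\bigg)\\
&\quad-\frac{V-U}{2\pi}\bigg(C\Big(\int F\Big)^2+O\big(\LL(\log X)^4\big)\bigg)\\
&\quad+O(zM^3\LL^4).
\end{align*}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{mean} at $U$ and at $V$ to $Q(s)=A(s)\sum_nF(\log n)n^{-s}$, with $Y=Mz$ and $B=M$. It remains to prove that
\begin{align}
R(1)&=C\int F^2+O\big((\log X)^4\big),\label{R1}\\
\sum_q\Lambda(q)R(q)&=\frac C2\Big(\int F\Big)^2+O\big(\LL(\log X)^4\big).\label{Rsum}
\end{align}

Given $q,m,n$, put $g=(qm,n)$. The solutions of $qmm'=nn'$ in positive integers are $m'=ln/g$, $n'=lqm/g$ with $l\geq1$. Therefore
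\begin{equation}\label{Rq}
R(q)=\sum_{m,n\leq M}\frac{\alpha(m)\alpha(n)}{[qm,n]}
\sum_{l\geq1}\frac1l\,F\Big(\log\frac{ln}{g}\Big)F\Big(\log\frac{lqm}{g}\Big).
\end{equation}
The function $F$ has total variation at most $2$, and consequently $\int|F(u+h)-F(u)|\,du\leq2|h|$. We replace the sum over $l$ by an integral using \eqref{partial}, and then remove the shifts $\log(n/g)$ and $\log(m/g)$. As $1\leq g\leq n$, each shift is at most $\log mn$ in absolute value. Thus the sum over $l$ equals
\[
\Phi(\log q)+O(\log 2mn),\qquad\text{where}\quad\Phi(v)=\int F(u)F(u+v)\,du.
\]

If $q=1$, or if $q$ is a power of a prime greater than $X$, then $[qm,n]=q[m,n]$ for all $m,n\in S(X)$. For these $q$, \eqref{W} gives
\begin{equation}\label{Rlarge}
R(q)=\frac{C\,\Phi(\log q)+O\big((\log X)^4\big)}{q}.
\end{equation}
The case $q=1$ is \eqref{R1}.

For $q\in S(X)$ we use only that the sum over $l$ in \eqref{Rq} is $O(\LL)$. Taking $r=qm$ as a new variable and using $\sum_{q\mid r}\Lambda(q)=\log r$, we find that
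\[
\sum_{q\in S(X)}\Lambda(q)|R(q)|\ll\LL\sum_{r,n\in S(X)}\frac{\log r}{[r,n]}\ll\LL(\log X)^4.
\]
Also $\sum_{q\in S(X)}\Lambda(q)\Phi(\log q)/q\ll\LL\log X$, and both $R(q)$ and $\Phi(\log q)$ vanish for $q>T$. Summing \eqref{Rlarge} over the remaining prime powers, we obtain
\[
\sum_q\Lambda(q)R(q)=C\int F(u)\sum_q\frac{\Lambda(q)F(u+\log q)}{q}\,du+O\big(\LL(\log X)^4\big).
\]
By \eqref{partial} the inner sum is $\int_u^\infty F+O(1)$. Since $\int F(u)\big(\int_u^\infty F\big)du=\frac12(\int F)^2$ and $C\int F\ll\LL$, this proves \eqref{Rsum}.
\end{proof}

\section{Proof of Theorem \ref{thmP}}

Here we follow the outline of \cite[Section 4]{BGM}. Let $r=\lfloor|k|\rfloor+1$, and apply Lemma~\ref{mean} to $Q=A_k$, with $Y=M$ and $B\ll_kM$. We have $d_r(m)\leq d_r(n)$ for $m\mid n$, and $d_r(n)^2\leq d_{r^2}(n)$. So by \eqref{smooth},
\[
\sum_q\Lambda(q)|R(q)|\leq\sum_{n\in S(X)}\frac{d_r(n)^2\log n}{n}\ll_k(\log X)^{r^2+1}.
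\]
The same bound gives $\sum_{n>M}\alpha_k(n)^2/n\ll_k(\log X)^{r^2+1}/\log M$. Hence
\[
\frac1{N(T)}\sum_{0<\gamma\leq T}|A_k(\rho)|^2=\prod_{p\leq X}\sum_{j\geq0}\frac{\alpha_k(p^j)^2}{p^j}+O_k(\LL^{-1/2}).
\]
Each local factor is at least $1$, and replacing $\alpha_k$ by $d_k$ changes it by at most
\[
\sum_{j:\ p^j>X}\frac{d_r(p^j)^2}{p^j}\leq X^{-1/4}\sum_{j\geq2}\frac{d_r(p^j)^2}{p^{3j/4}}\ll_kX^{-1/4}p^{-3/2}.
\]
The factors in the product defining $a_k$ are $1+O_k(p^{-2})$. The product over $p\leq X$ above is therefore
\[
a_k\prod_{p\leq X}\Big(1-\frac1p\Big)^{-k^2}\big(1+O_k(X^{-1/4})\big).
\]
Mertens' formula and Lemma~\ref{trunc} complete the proof. \qed

\section{Proof of Theorem \ref{thmZ}}

\subsection{Initial setup}

Put
\[
J=M^4,\qquad H=T/J,\qquad x=H/2\pi.
\]
Then $\log x=\LL-\log J$ and $\log J\asymp\LL/(\log\LL)^2$. In particular, Lemma~\ref{form} gives
\begin{equation}\label{absorb}
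(\log X)^4\ll C\log J.
\end{equation}
We first treat the zeros with $H<\gamma\leq T$, using the seminorm
\[
\|f\|=\bigg(\sum_{H<\gamma\leq T}|A(\rho)f(\rho)|^2\bigg)^{1/2}.
\]
Divide $(H,T]$ into the intervals $I_j=(jH,(j+1)H]$ with $1\leq j<J$, and define
\[
D(s)=\sum_{n\leq x}\frac{\log n}{n^s},\qquad E_j(s)=\sum_{n\leq j}\frac{\log(jx/n)}{n^s}.
\]

Let $\gamma\in I_j$ and $|s-\rho|\leq1/\LL$. We apply \eqref{afe} with our fixed $x$ and with $y=t/H\in(j-\frac12,j+\frac32)$. In this disc $\chi(s)\ll1$, and replacing the condition $n\leq y$ by $n\leq j$ affects at most one term, of size $O(j^{-1/2})$. As $j\leq x$, it follows that
\[
\zeta(s)-\sum_{n\leq x}\frac1{n^s}-\chi(s)\sum_{n\leq j}\frac1{n^{1-s}}\ll j^{-1/2}.
\]
The left side is analytic in the disc, so by Cauchy's estimate its derivative at $\rho$ is $O(\LL j^{-1/2})$. Moreover $\frac{\chi'}{\chi}(\rho)=-\log(jx)+O(1/j)$ by \eqref{chi}, and $\sum_{n\leq j}n^{-1/2}\leq2\sqrt j$. We conclude that
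\begin{equation}\label{split}
-\zeta'(\rho)=D(\rho)+\chi(\rho)E_j(1-\rho)+O(\LL j^{-1/2})\qquad(\gamma\in I_j).
\end{equation}

\subsection{The evaluation of $\|D\|$}

We use Lemma~\ref{twist} on $(H,T]$, with $z=x$ and $F(u)=u/\LL$ for $0\leq u\leq\log x$. Here
\[
\int F^2=\frac{\LL}{3}+O(\log J),\qquad\int F=\frac{\LL}{2}+O(\log J).
\]
Also $N(T)-N(H)=T\LL/2\pi+O(T)$, $H\ll T/\LL$ and $xM^3\LL^4\ll T$. In view of \eqref{absorb},
\begin{equation}\label{long}
\begin{split}
\|D\|^2&=\frac{CT\LL^4}{2\pi}\bigg(\frac13-\frac14+O\Big(\frac{\log J}{\LL}\Big)\bigg)\\
&=\frac{CT\LL^4}{24\pi}\bigg(1+O\Big(\frac1{(\log\LL)^2}\Big)\bigg).
\end{split}
\end{equation}

\subsection{The estimation of $\|\zeta'+D\|$}

By \eqref{RvM}, each interval $I_j$ contains $O(H\LL)$ ordinates. We use Lemma~\ref{twist} on $I_j$, with $z=j$ and $F(u)=(\log(jx)-u)/\LL$ for $0\leq u\leq\log j$. Now $\int F$ and $\int F^2$ are at most $\log J$, and $jM^3\LL^4\leq M^7\LL^4\ll H$. So by \eqref{absorb},
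\[
\sum_{\gamma\in I_j}|A(\rho)E_j(\rho)|^2\ll CH\LL^3\log J.
\]
On RH we have $|\chi(\rho)E_j(1-\rho)|=|E_j(\rho)|$. For the error term in \eqref{split} the trivial bound $|A(\rho)|\leq2\sqrt M$ suffices. Since $JH=T$ and $MH\LL^4\ll T$, we get
\begin{equation}\label{short}
\|\zeta'+D\|^2\ll\sum_{1\leq j<J}\Big(CH\LL^3\log J+\frac{MH\LL^3}{j}\Big)\ll\frac{CT\LL^4}{(\log\LL)^2}.
\end{equation}

\subsection{Completion of the proof}

By \eqref{long}, \eqref{short} and the triangle inequality, $\|\zeta'\|=\|D\|\big(1+O(1/\log\LL)\big)$. Lemma~\ref{trunc} lets us replace $A(\rho)$ by $P_X(\rho)^{-1}$ in every term, and so
\begin{equation}\label{high}
\sum_{H<\gamma\leq T}\big|\zeta'(\rho)P_X(\rho)^{-1}\big|^2=\frac{CT\LL^4}{24\pi}\bigg(1+O\Big(\frac1{\log\LL}\Big)\bigg).
\end{equation}

This formula also disposes of the zeros with $\gamma\leq H$. Its case $X=2$ shows that $\sum_{U/2<\gamma\leq U}|\zeta'(\rho)|^2\ll U(\log U)^4$ for all large $U$, and a dyadic summation gives $\sum_{0<\gamma\leq H}|\zeta'(\rho)|^2\ll H\LL^4$. For any $X$ in the range \eqref{range}, Lemma~\ref{trunc} gives $|P_X(\rho)|^{-2}\leq e^{4\sqrt X}\leq M$. These zeros therefore contribute $\ll MH\LL^4\ll T$, and \eqref{high} remains true with the sum taken over $0<\gamma\leq T$. On dividing by $N(T)$ we arrive at
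\[
\frac1{N(T)}\sum_{0<\gamma\leq T}\big|\zeta'(\rho)P_X(\rho)^{-1}\big|^2=\frac{C\LL^3}{12}\bigg(1+O\Big(\frac1{\log\LL}\Big)\bigg).
\]
Since $\log X\leq2\log\LL$, inserting the value of $C$ from Lemma~\ref{form} proves Theorem~\ref{thmZ}. \qed

\medskip
\noindent{\sc Remark.} In this argument the two factors of the main term have separate origins. The primes up to $X$ enter only through $C$, which does not depend on the weight $F$ in Lemma~\ref{twist}. The random matrix constant $G^2(3)/G(5)=1/12$ appears in \eqref{long} as $\int_0^1u^2\,du-\big(\int_0^1u\,du\big)^2$, the variance of the uniform distribution on $[0,1]$.

\end{document}
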